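# Symmetric quasi-local automorphisms of quantum chains: arbitrary groups and no ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bols classified the quasi-local automorphisms of spin and fermion chains that commute with a finite unitary symmetry group, up to deformation and stacking with auxiliary chains. We allow any symmetry group, including continuous and antiunitary ones, and we remove the stacking. On a homogeneous chain, the deformation classes form the unit group of the monoid of symmetric graded factors, localized at the on-site algebra. For unitary symmetries this group is finitely generated. We describe it by characters and compute its rank for every finite group. This answers the strong-equivalence problem of Gong, Sünderhauf, Schuch and Cirac, also in the presence of tails and fermions. We also obtain the stable classification for every group, and compute it for compact Lie groups.

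## 1. Introduction

### 1.1 Setting

Let $G$ be a topological group, possibly discrete, with an open subgroup $G_+$ of index at most 2. Elements of $G_+$ act linearly and the others antilinearly. The symmetry is *unitary* if $G_+=G$.

A *$G$-factor* is a nonzero finite-dimensional $\mathbb Z_2$-graded C\*-algebra whose even central elements are scalars, with a continuous action of $G$ by grading-preserving \*-automorphisms. As a graded algebra it is either a full matrix algebra or $\mathrm{Mat}_n\otimes \mathrm{Cl}_1$, where $\mathrm{Cl}_1$ is generated by one odd self-adjoint unitary.

Put $\Gamma=G\times\mathbb Z_2$, with $\mathbb Z_2$ acting by the grading. *Invariant* and *equivariant* always refer to $\Gamma$, so they include evenness. The isomorphism classes $[B]$ of $G$-factors form a commutative monoid $\mathcal S$ under the graded tensor product $\hat\otimes$. Let $K(G)$ be its Grothendieck group.

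A *chain* is a C\*-algebra $\mathcal A=\hat\bigotimes_{n\in\mathbb Z}A_n$, where each $A_n$ is a $G$-factor and a full matrix algebra. The class $[A_n]$ is the *type* of site $n$.

- The chain has *finite type* if finitely many types occur. For finite $G$ this just says that the dimensions are bounded.
- It is *recurrent* if, for some $h$, every interval of length $h$ contains every type that occurs. Homogeneous and periodic chains are recurrent.

Write $A\subset_\varepsilon B$ if each $x\in A$ is within $\varepsilon\|x\|$ of an element of $B$. Let $I^{(r)}$ be the $r$-neighbourhood of $I\subset \mathbb Z$. An equivariant automorphism $\alpha$ is *quasi-local with $f$-tails* if
$$\alpha(\mathcal A_I)\subset_{f(r)}\mathcal A_{I^{(r)}}$$
for all finite or infinite intervals $I$ and all $r\ge1$, where $f$ decreases to $0$.

A *path* is a strongly continuous family $(\alpha_t)_{t\in[0,1]}$ of such automorphisms with a common tail function, as in [RWW1]. Let $\pi_0(\mathcal A)$ be the group of path components.

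A *QCA of range $r$* is an equivariant automorphism with $\beta(A_n)\subset\mathcal A_{[n-r,n+r]}$ for all $n$. A *block automorphism* is an equivariant automorphism preserving each $\mathcal A_{I_j}$, for a partition of $\mathbb Z$ into intervals $I_j$ of bounded length. It is a *symmetric layer* if it acts on each block as $\operatorname{Ad}e^{\xi_j}$, with $\xi_j\in\mathcal A_{I_j}$ invariant and skew-adjoint. A *symmetric circuit* is a finite product of symmetric layers.

### 1.2 Previous results

**Without symmetry.** QCAs were classified in [GNVW] for spins and in [FPPV] for fermions. Ancillas were removed for chains of fermionic modes in [T]. Ranard, Walter and Witteveen extended the spin classification to automorphisms with tails [RWW1], and recently to approximate QCAs on finite circles [RWW2].

**With symmetry, without tails.** Gong, Sünderhauf, Schuch and Cirac [GSSC] proved the stable classification conjectured by Hastings [H], for spins and finite unitary $G$. They also introduced *strong equivalence*, in which ancillas must carry the original on-site representation. They found invariants for it, showed that these are incomplete, and left the classification open.

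For $G=\mathbb Z_N$, Zhang [Z] gave a criterion in terms of boundary representations. She showed that the refined invariants of [GSSC] are complete for prime $N$ but not for $N=4$, and worked out the case $\mathbb Z_2$. Zhang and Levin [ZL] classified the case $G=U(1)$ by rational functions, using the strictly local theory. Complex conjugation symmetry was treated in [CPSV].

**With symmetry and tails.** The best result I know is that of Bols [B]. For finite unitary $G$, an index in
$$(\mathbb Q_{>0}\cup\sqrt2\,\mathbb Q_{>0})\times\operatorname{Hom}(G,\mathbb Z_2)\times H^2(G,U(1))\tag{1}$$
is complete, provided one may stack with arbitrary auxiliary chains carrying arbitrary block automorphisms.

### 1.3 Results

Throughout, $C$ and the constants in $O(\cdot)$ are absolute, and "small" means below an absolute constant.

**Theorem 1 (tails neither create nor merge classes).** Let $G$ be any group and $\mathcal A$ any chain, with no bound on the local dimensions.

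(a) Every quasi-local automorphism with $f$-tails is joined to a QCA by a path with tails $Cf(\lceil r/30\rceil)$.

(b) A QCA that is joined to the identity by a path is a product of two symmetric layers.

Hence $\pi_0(\mathcal A)=\{\text{QCAs}\}/\{\text{symmetric circuits}\}$.

For a chain of finite type, let $a\in\mathcal S$ be the product of its distinct types. The localized monoid $\mathcal S[a^{-1}]$ consists of fractions $x/a^i$, where $x/a^i=y/a^j$ if $xa^{j+k}=ya^{i+k}$ for some $k$.

**Theorem 2 (classification without ancillas).** For any $G$ and any chain of finite type there is a homomorphism
$$\operatorname{ind}:\pi_0(\mathcal A)\to\mathcal S[a^{-1}]^\times .$$
If the chain is recurrent, it is an isomorphism. In that case two automorphisms with $f$-tails and equal index are joined by a path on $\mathcal A$ itself, with tails $Cf(\lceil r/30\rceil)$ for all large $r$.

Call automorphisms $\alpha,\alpha'$ of two finite-type chains *stably equivalent* if the chains become sitewise isomorphic after stacking with further finite-type chains, in such a way that $\alpha\hat\otimes\mathrm{id}$ and $\alpha'\hat\otimes\mathrm{id}$ are joined by a path. Let $\operatorname{Ind}\alpha$ be the image of $\operatorname{ind}\alpha$ in $K(G)$.

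**Theorem 3 (stable classification).** For any $G$, the index $\operatorname{Ind}$ is a bijection from stable equivalence classes onto $K(G)$. It is multiplicative under composition and stacking. The paths can be chosen with tails as in Theorem 2.

Now let the symmetry be unitary and let $G$ be a compact Lie group. For a fixed chain of finite type, compactness is no restriction. Replacing $G$ by the closure of its image in the product of the automorphism groups of the site algebras, one for each type, does not change which automorphisms are equivariant.

Section 6 constructs a homomorphism $\operatorname{bw}$ from $K(G)$ onto the finite equivariant Brauer–Wall group $BW(G)$. As a set,
$$BW(G)=\mathbb Z_2\times\operatorname{Hom}(G,\mathbb Z_2)\times H^2(G,U(1)).$$
A *character* means the character of a nonzero finite-dimensional representation. We write $\hat G$ and $\hat\Gamma$ for the groups of one-dimensional characters, and also for their images under restriction.

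**Theorem 4 (computation).**

(a) Let $T\subset G$ be a maximal torus. Let $\mathcal P(G)$ be the group of rational functions on $T$ that are quotients of two characters of $T$ and are invariant under the normalizer $N_G(T)$. There is an exact sequence
$$1\to\mathcal P(G)/\hat G\to K(G)\to BW(G)\to1 .$$

(b) Let $\mathcal A$ be recurrent. Some power of $a$ equals $[\operatorname{End}V]$ for a representation $V$ of $\Gamma$, with character $\chi$. Let $U(\chi)$ be the group of nowhere vanishing functions $u$ on $\{\chi\ne0\}$ such that $u\chi^j$ and $u^{-1}\chi^j$, extended by zero, are characters for some $j\geq1$. There is an exact sequence
$$1\to U(\chi)/\hat\Gamma\to\pi_0(\mathcal A)\to BW(G),$$
and $\pi_0(\mathcal A)$ is finitely generated.

(c) In (b), let $G$ be finite, and let $F$ be the image of $\Gamma$ in $\operatorname{Aut}\mathcal A$. One can take $V$ to be a representation of $F$. Let $\mathbb Q_g$ be the field generated by the values at $g$ of the characters of $F$. Let $s_g$ be the number of places of $\mathbb Q_g$ that are archimedean or divide $\chi(g)$. Then
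$$\operatorname{rank}\pi_0(\mathcal A)=\sum_{g:\ \chi(g)\neq0}(s_g-1),$$
where $g$ runs over one generator for each conjugacy class of cyclic subgroups of $F$.

(d) For the spin-$s$ chain with $G=SU(2)$, the group $\pi_0(\mathcal A)$ is free abelian. It has a basis with indices $[\operatorname{End}V_k]$, where $V_k$ is the irreducible representation of dimension $k$ and $k>1$ runs over the divisors of $2s+1$.

For finite unitary $G$, Theorems 3 and 4(a) give Bols's theorem, and show that the auxiliary automorphisms can be taken to be identities.

Theorem 2 is strictly finer, even for finite groups. Take a qubit chain on which $\mathbb Z_p$, with $p$ an odd prime, acts by $\operatorname{diag}(1,e^{2\pi i/p})$. The values of the index (1) on this chain form a group of rank 1. Since $1+e^{2\pi i/p}$ is an algebraic unit, Theorem 4(c) gives
$$\operatorname{rank}\pi_0(\mathcal A)=(p-1)/2 .$$

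**Methods and credit.** Bols obtains equivariance by averaging over the finite group. We make every perturbation canonical instead, using Christensen's basic-construction method [C1, C2], so it is invariant under all symmetries at once. Half-line algebras and the dyadic scheme come from [RWW1], and boundary algebras from [GNVW]. Ratios of representations appear as invariants in [H, GSSC, ZL, Z]; for $U(1)$, the group $U(\chi)$ is essentially that of [ZL]. Localized representation rings appear in the study of product-type actions [HR]. The K-theoretic view of QCAs is developed in [JY, L]. Our proofs do not rely on any of the classification theorems above.

## 2. Graded preliminaries

Let $\tau$ be the unique tracial state of $\mathcal A$. Let $M$ and $M_X$ be the weak closures of $\mathcal A$ and $\mathcal A_X$ in its GNS representation. Each $M_X$ is a factor, since $\mathcal A_X$ has a unique trace. Linear and antilinear automorphisms of $\mathcal A$ extend to $M$ and preserve $\tau(x^*x)$. All subalgebras below are unital.

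The trace is a product state. So the trace-preserving conditional expectations $E_X:M\to M_X$ satisfy $E_X(xy)=x\tau(y)$ for $x\in\mathcal A_X$ and $y\in\mathcal A_{X^c}$. It follows that $E_XE_Y=E_{X\cap Y}$, that $E_X\mathcal A=\mathcal A_X$, and that $E_{X_m}x\to E_Xx$ strongly when $X_m\to X$ monotonically.

Write $D^\sharp$ for the supercommutant of $D$ in $M$. If a $G$-factor $D$ lies in a graded \*-subalgebra $N\subset M$, then multiplication gives an isomorphism
$$N=D\,\hat\otimes\,(N\cap D^\sharp).\tag{2}$$
This is standard for graded central simple algebras [W]. For a full matrix algebra with grading operator $\Theta\in D$, it follows from $N=D\otimes(N\cap D')$ by multiplying the odd elements of $N\cap D'$ by $\Theta$. For $\mathrm{Cl}_1=\langle c\rangle$, decompose $N$ under the involution $x\mapsto c\,\theta(x)c$, where $\theta$ is the grading. If $N$ is a $G$-factor, so is $N\cap D^\sharp$.

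We also have
$$M_X^\sharp=M_{X^c}.\tag{3}$$
For finite $X$, every $x\in M$ equals $\sum_i b_iE_{X^c}(b_i^*x)$, where $(b_i)$ is an orthonormal basis of $\mathcal A_X$. So (3) follows from (2). For infinite $X$, exhaust $X$ by finite sets and use the convergence of the expectations.

A *cut algebra* is an invariant von Neumann factor $N$ with $M_{\ge q}\subset N\subset M_{\ge p}$ for some $p\le q$.

**Lemma 2.1.** For such $N$, the algebra $R=N\cap M_{<q}\subset\mathcal A_{[p,q)}$ is a $G$-factor. Moreover $E_{<q}(N)=R$ and $N=R\vee M_{\ge q}$, and $N\cap M_{<m}=R\hat\otimes\mathcal A_{[q,m)}$ for $m\geq q$.

*Proof.* Let $m>q$. By (2) and (3), each element of $N$ has the form $\sum d_iy_i$ with $d_i\in\mathcal A_{[q,m)}$ and $y_i\in N\cap M_{[q,m)^c}$. The expectation $E_{[q,m)^c}$ sends it to $\sum\tau(d_i)y_i\in N$. Letting $m\to\infty$ gives $E_{<q}(N)=R$.

The same argument gives $E_{<m}(N)=N\cap M_{<m}$, and this equals $R\hat\otimes\mathcal A_{[q,m)}$ by (2). Letting $m\to\infty$ gives $N=R\vee M_{\ge q}$. An even central element of $R$ is therefore central in $N$, hence scalar. ∎

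## 3. Canonical perturbations

We use two elementary facts.

**Minimal elements.** Let $\operatorname{Tr}$ be a faithful normal semifinite trace. The function $\operatorname{Tr}(x^*x)$ is weakly lower semicontinuous, and strictly convex where finite. On a weakly compact convex set where it is somewhere finite, it therefore has a unique minimizer. This *minimal element* is fixed by every bijection of the set that preserves the function.

**Polar parts.** If $\|z-1\|\le\eta<1$, then $z|z|^{-1}$ is a unitary within $2\eta$ of $1$. It is invariant if $z$ is. If $z$ intertwines two \*-homomorphisms, or two projections, so does $z|z|^{-1}$.

**Lemma 3.1.** Let $A,B\subset M$ be invariant von Neumann subalgebras with $A\subset_\varepsilon B$ and $\varepsilon\le1/100$. There is an invariant unitary $u\in A\vee B$ with
$$uAu^*\subset B,\qquad\|u-1\|\le36\varepsilon .$$
If also $B\subset_\varepsilon A$, then $uAu^*=B$.

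*Proof.* Let $Q=A\vee B$ act on $L^2(Q,\tau)$. Let $e$ be the projection onto $L^2(B)$, and let $Q_1=\langle Q,e\rangle$. We use these standard properties of the basic construction [SS, Ch. 4]:

- $e$ commutes with $B$;
- $b\mapsto be$ is an isomorphism of $B$ onto $eQ_1e$;
- $Q_1$ has a unique faithful normal semifinite trace with $\operatorname{Tr}(xey)=\tau(xy)$ for $x,y\in Q$.

The group $\Gamma$ acts on $L^2(Q)$ by unitaries and antiunitaries commuting with $e$. So it acts on $Q_1$, fixes $e$ and preserves $\operatorname{Tr}(x^*x)$.

For unitary $v\in A$ we have $\|vev^*-e\|\le2\varepsilon$. Let $x$ be the minimal element of the weakly closed convex hull of all these $vev^*$. It is self-adjoint and invariant, it commutes with $A$, and $\|x-e\|\le2\varepsilon$. Its spectral projection $q$ for $[1/2,1]$ is invariant, commutes with $A$, and satisfies $\|q-e\|\le4\varepsilon$.

The element $z=qe+(1-q)(1-e)$ satisfies $ze=qz$ and $z-1=(2q-1)(e-q)$. So its polar part $w$ is invariant, with $wew^*=q$ and $\|w-1\|\le8\varepsilon$. Since $w^*Aw$ commutes with $e$, the formula
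$$\phi(c)e=w^*cw\,e\qquad(c\in A)$$
defines an equivariant unital \*-homomorphism $\phi:A\to B$.

If $\|c\|\le1$ and $b\in B$ is within $\varepsilon$ of $c$, then $\|\phi(c)-b\|\le\|w^*cw-b\|\le17\varepsilon$. Hence $\|\phi(c)-c\|\le18\varepsilon$.

Let $y\in Q$ be the minimal element, for $\tau$, of the weakly closed convex hull of $\{\phi(v)v^*:v\in U(A)\}$. This set is preserved by $\Gamma$ and by the maps $y\mapsto\phi(v)yv^*$. So $y$ is invariant, $\phi(c)y=yc$ for all $c\in A$, and $\|y-1\|\le18\varepsilon$. Its polar part is the required $u$.

If $B\subset_\varepsilon A$, then $B\subset_{73\varepsilon}uAu^*\subset B$. Since $73\varepsilon<1$, Riesz's lemma gives equality. ∎

**Lemma 3.2.** Let $D=D_1\hat\otimes\cdots\hat\otimes D_m$ be a product of $G$-factors. Let $\phi,\psi:D\to M$ be equivariant unital \*-homomorphisms with
$$\delta=\sum_i\|(\phi-\psi)|_{D_i}\|<1 .$$
Then $\psi=\operatorname{Ad}u\circ\phi$ for an invariant unitary $u\in\phi(D)\vee\psi(D)$ with $\|u-1\|\le2\delta$. In particular $\|\phi-\psi\|\le4\delta$.

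*Proof.* The Haar averages
$$\Psi_i(y)=\int_{U(D_i)}\psi(v)\,y\,\phi(v)^*\,dv$$
are contractions that commute with $\Gamma$. Each $\Psi_i(y)$ intertwines $\phi$ and $\psi$ on $D_i$.

Suppose $y$ is even and intertwines $\phi$ and $\psi$ on $D_j$, with $j\ne i$. Since $\Psi_i(y)$ is even, it equals $\sum_\pm\int\psi(v_\pm)y\phi(v_\pm)^*dv$, where $v_\pm$ are the homogeneous parts of $v$. Moving a homogeneous element of $D_j$ through one of these terms produces the same sign twice. So $\Psi_i(y)$ still intertwines on $D_j$.

Thus $y=\Psi_1\cdots\Psi_m(1)$ is an invariant intertwiner on all of $D$. By telescoping, $\|y-1\|\le\sum_i\|\Psi_i(1)-1\|\le\delta$. Take its polar part. ∎

Say that $\alpha$ has *half-line bound* $f$ if $\alpha(M_H)\subset_{f(r)}M_{H^{(r)}}$ for all half-lines $H$ and all $r\geq1$.

**Lemma 3.3.** Let $\alpha$ be an equivariant automorphism of $\mathcal A$.

(i) If $\alpha$ has $f$-tails, it has half-line bound $f$. If it has half-line bound $f$, with $f$ decreasing to $0$, it has $4f$-tails.

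(ii) If $\alpha$ has half-line bound $f$, then $\alpha^{-1}$ has half-line bound $100f$. So does $\alpha\hat\otimes\mathrm{id}$ on any stacked chain.

*Proof.* (i) The first claim follows from Kaplansky's density theorem and weak compactness of balls. For the second, let $x\in\mathcal A_I$. For each half-line $H\supset I$ we have $\|\alpha(x)-E_{H^{(r)}}\alpha(x)\|\le2f(r)\|x\|$. The expectation $E_{I^{(r)}}$ is a product of at most two such expectations.

(ii) We may assume $f(r)\le1/100$. Lemma 3.1 gives an even unitary $u$, within $36f(r)$ of $1$, with $u\alpha(M_H)u^*\subset M_{H^{(r)}}$. It commutes with any stacked chain, which proves the claim for $\alpha\hat\otimes\mathrm{id}$. Taking supercommutants gives $M_{(H^{(r)})^c}\subset u\alpha(M_{H^c})u^*$, which proves the claim for $\alpha^{-1}$. ∎

Near inclusions compose: $A\subset_\varepsilon B\subset_\delta D$ implies $A\subset_{\varepsilon+\delta+\varepsilon\delta}D$. So products, inverses and stacks of paths are paths, and $\pi_0(\mathcal A)$ is indeed a group.

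## 4. Proof of Theorem 1

**Proposition 4.1 (rounding).** Let $\alpha$ have $f$-tails, and let $f(\ell)\le\varepsilon$ with $\varepsilon$ small. There is a QCA $\beta$ of range $3\ell$ such that:

(i) $\|(\alpha-\beta)|_{\mathcal A_I}\|=O(\varepsilon)$ for every interval $I$ of length at most $12\ell$;

(ii) $\beta$ has half-line bound $f+O(\varepsilon)$.

*Proof.* Put $N_m=\alpha(M_{\ge m})$. Below, $n\in2\ell\mathbb Z$ and $n'=n+2\ell$. All unitaries are invariant and within $O(\varepsilon)$ of $1$.

*Step 1: straighten each cut.* By Lemma 3.3,
$$M_{\ge n+\ell}\subset_{O(\varepsilon)}N_n\subset_\varepsilon M_{\ge n-\ell}.$$
Lemma 3.1 gives $u'$ with $u'N_nu'^*\subset M_{\ge n-\ell}$. A second application gives $u''\in M_{\ge n-\ell}$ with $u''M_{\ge n+\ell}u''^*\subset u'N_nu'^*$. With $u_n=u''^*u'$ we get
$$M_{\ge n+\ell}\subset\tilde N_n:=u_nN_nu_n^*\subset M_{\ge n-\ell}.$$
By Lemma 2.1 and (2), there are $G$-factors $L_n,R_n$ with
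$$\tilde N_n=R_n\vee M_{\ge n+\ell},\qquad\mathcal A_{[n-\ell,n+\ell)}=L_n\hat\otimes R_n .$$
It follows that $\tilde N_{n'}\subset\tilde N_n$ and $\tilde N_n\cap\tilde N_{n'}^\sharp=R_n\hat\otimes L_{n'}$.

*Step 2: match neighbouring cuts.* The algebras $u_nN_{n'}u_n^*$ and $\tilde N_{n'}$ both lie in $\tilde N_n$, and each is $O(\varepsilon)$-nearly included in the other. By Lemma 3.1, a unitary $v\in\tilde N_n$ carries the first onto the second. So $w_n=vu_n$ carries $N_n$ onto $\tilde N_n$ and $N_{n'}$ onto $\tilde N_{n'}$. Taking relative supercommutants,
$$w_n\,\alpha(\mathcal A_{[n,n')})\,w_n^*=R_n\hat\otimes L_{n'} .$$

*Step 3: assemble.* Define $\beta=\operatorname{Ad}w_n\circ\alpha$ on $\mathcal A_{[n,n')}$. The images of the different blocks supercommute and generate $\mathcal A$. So $\beta$ is a QCA of range $3\ell$.

An interval of length $12\ell$ meets at most seven blocks, so Lemma 3.2 gives (i).

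For (ii), note that $\beta(M_{\ge n'})=\tilde N_{n'}=w_nN_{n'}w_n^*$. Hence $\beta(M_{\ge m})=w_n\alpha(M_{\ge m})w_n^*$ for every $m\in[n,n')$. By (3), the same identity holds for $M_{<m}$. ∎

Let $\beta$ be a QCA of range $r$. By (3), its inverse also has range $r$, and $M_{\ge n+r}\subset\beta(M_{\ge n})\subset M_{\ge n-r}$. Define $G$-factors $R_n^\beta$ and $L_n^\beta$ by
$$R_n^\beta=\beta(M_{\ge n})\cap M_{<n+r},\qquad\mathcal A_{[n-r,n+r)}=L_n^\beta\hat\otimes R_n^\beta .$$
Put $I_n=[n,n+2r)$.

**Lemma 4.2.** Let $\beta,\beta'$ be QCAs of range $r$.

(i) If $\|(\beta-\beta')|_{\mathcal A_{I_n}}\|\le\delta\le1/100$, then an invariant unitary $v\in\mathcal A_{[n-r,n+r)}$ with $\|v-1\|\le36\delta$ carries $R_n^\beta$ onto $R_n^{\beta'}$.

(ii) Let $\Lambda$ be a block automorphism for the intervals $[n-r,n+r)$, $n\in2r\mathbb Z$. If $\Lambda(R_n^\beta)=R_n^{\beta'}$ for all these $n$, then $(\Lambda\beta)^{-1}\beta'$ is a block automorphism for the intervals $I_n$, $n\in2r\mathbb Z$.

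*Proof.* (i) If $x\in R_n^\beta$, then $\beta^{-1}(x)\in\mathcal A_{I_n}$. So $y=\beta'\beta^{-1}(x)\in\beta'(M_{\ge n})$ is within $\delta\|x\|$ of $x$. The same is true of $E_{<n+r}(y)$, which lies in $R_n^{\beta'}$ by Lemma 2.1. The argument is symmetric in $\beta$ and $\beta'$, so Lemma 3.1 applies.

(ii) By Lemma 2.1, $\Lambda\beta(M_{\ge n})=\beta'(M_{\ge n})$ for all $n\in2r\mathbb Z$. Now use $\mathcal A_{I_n}=M_{\ge n}\cap M_{\ge n+2r}^\sharp$. ∎

If $v$ is an invariant unitary with $\|v-1\|<1$, then $\log v$ is skew-adjoint and invariant. This holds for antilinear symmetries too, because the series for the logarithm has real coefficients.

**Proof of Theorem 1(a).** Choose $\ell_0$ with $f(\ell_0)$ small, and put $\ell_k=2^k\ell_0$ and $\varepsilon_k=f(\ell_k)$. Let $\beta_k$ be the rounding of $\alpha$ at scale $\ell_k$.

Fix $k$ and put $r=6\ell_k$. Both $\beta_k$ and $\beta_{k+1}$ have range $r$, and they differ by $O(\varepsilon_k)$ on each $\mathcal A_{I_n}$. Lemma 4.2 gives
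$$\beta_{k+1}=\Lambda\beta_k\Lambda' .$$
Here $\Lambda$ is a layer of invariant gates within $O(\varepsilon_k)$ of $1$, and $\Lambda'$ preserves each $\mathcal A_{I_n}$, $n\in 2r\mathbb Z$.

Only two gates of $\Lambda$ act on $\beta_k(\mathcal A_{I_n})$, so $\Lambda'$ is within $O(\varepsilon_k)$ of the identity on each block. By Lemma 3.2, $\Lambda'$ is also a layer of invariant gates within $O(\varepsilon_k)$ of $1$.

Replace every gate $v$ by $e^{t\log v}$. This gives a path $\Lambda_t\beta_k\Lambda'_t$ from $\beta_k$ to $\beta_{k+1}$ through QCAs of range $5r=30\ell_k$.

A layer moves a half-line algebra by conjugation with at most one gate. So this path has half-line bound $f(s)+O(\varepsilon_k)$ for $s<30\ell_k$, and $0$ for $s\ge30\ell_k$. In both cases the bound is $O(f(\lceil s/30\rceil))$.

On each single site, the whole path is within $O(\varepsilon_k)$ of $\alpha$. Concatenate these paths for $k=0,1,2,\dots$ on $[0,1)$, and put $\alpha$ at $t=1$. The result is strongly continuous, and Lemma 3.3(i) gives the stated tails. ∎

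**Proof of Theorem 1(b).** Let $\alpha_t$ be a path with $f$-tails from $\mathrm{id}$ to a QCA $\gamma$. Fix a small $\varepsilon>0$. Choose $\ell$ so that $f(\ell)\le\varepsilon$ and $\gamma$ has range $r=3\ell$. Let $\beta_t$ be a rounding of $\alpha_t$ for $0<t<1$, and put $\beta_0=\mathrm{id}$ and $\beta_1=\gamma$. No continuity of $\beta_t$ is claimed.

Call a function of $t$ *slow* if its values at $s$ and $t$ differ by $O(\varepsilon)$ whenever $|s-t|$ is below some positive threshold. The threshold may depend on the function.

Fix $n\in2r\mathbb Z$. The map $t\mapsto\alpha_t|_{\mathcal A_{I_n}}$ is uniformly norm continuous, so $t\mapsto\beta_t|_{\mathcal A_{I_n}}$ is slow. Choose a sufficiently fine partition $0=t_0<\dots<t_m=1$, depending on $n$. For $t\in(t_i,t_{i+1}]$, Lemma 4.2(i) gives an invariant unitary $u(t)\in\mathcal A_{[n-r,n+r)}$, within $O(\varepsilon)$ of $1$, that carries $R_n^{\beta_t}$ onto $R_n^{\beta_{t_i}}$. Define
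$$v_n(0)=1,\qquad v_n(t)=v_n(t_i)\,u(t)\quad\text{for }t\in(t_i,t_{i+1}].$$
Then $v_n$ is slow, and $v_n(t)$ carries $R_n^{\beta_t}$ onto $R_n^{\mathrm{id}}$.

Put $\Lambda_t=\prod_n\operatorname{Ad}v_n(t)$. By Lemma 4.2(ii), $\Lambda_t\beta_t$ preserves each $\mathcal A_{I_n}$. Its restriction there is $\operatorname{Ad}(v_n(t)v_{n+2r}(t))\circ\beta_t$, which is slow and is the identity at $t=0$. Apply Lemma 3.2 along a fine partition. It shows that $\Lambda_1\gamma$ acts on $\mathcal A_{I_n}$ by conjugation with a finite product of invariant unitaries of that block, each close to $1$. Each $v_n(1)$ is such a product in its own block.

The invariant unitaries of a block form a compact Lie group, and these products lie in its identity component. The exponential map is onto that component. So $\Lambda_1$ and $\Lambda_1\gamma$ are symmetric layers, and $\gamma=\Lambda_1^{-1}(\Lambda_1\gamma)$.

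Conversely, a symmetric circuit is joined to the identity by scaling its generators. This gives the last assertion of the theorem. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 The index

Let $\mathcal A$ have finite type. By (2), every $G$-factor contained in a local algebra divides a power of $a$. So its class is a unit of $\mathcal S[a^{-1}]$.

For cut algebras $N,N'$ and large $q$, put
$$\langle N,N'\rangle=[N\cap M_{<q}]\,/\,[N'\cap M_{<q}]\in\mathcal S[a^{-1}]^\times .$$
By Lemma 2.1 this does not depend on $q$. Clearly $\langle N,N'\rangle\langle N',N''\rangle=\langle N,N''\rangle$.

If $N'\subset N$, then (2) gives $\langle N,N'\rangle=[N\cap N'^\sharp]$. This is unchanged when a QCA $\beta$ is applied to both algebras. Any two cut algebras contain a common one, so $\langle\beta N,\beta N'\rangle=\langle N,N'\rangle$ always holds. Therefore
$$\operatorname{ind}\beta:=\langle N,\beta N\rangle$$
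does not depend on $N$. It is multiplicative, because $\langle N,\beta\gamma N\rangle=\langle N,\gamma N\rangle\langle\gamma N,\beta\gamma N\rangle$. Explicitly, if $\beta$ has range $r$, then for every $n$
$$\operatorname{ind}\beta=\frac{[\mathcal A_{[n,n+r)}]}{[R_n^\beta]}=\frac{[L_n^\beta]}{[\mathcal A_{[n-r,n)}]}.\tag{4}$$

A block automorphism preserves some $M_{\ge n}$, so it has index 1. By Theorem 1, $\operatorname{ind}$ descends to a homomorphism on $\pi_0(\mathcal A)$.

### 5.2 Block automorphisms are circuits

An equivariant automorphism of a single block need not be connected to the identity. We remove this obstruction by an Eilenberg swindle inside the chain. Swaps cannot be used for this, since a swap can itself be obstructed when there are fermions or antiunitary symmetries. Three-cycles are never obstructed.

**Lemma 5.1.** Let $D$ be a $G$-factor that is a full matrix algebra, and let $\mu$ be an equivariant automorphism of $D$. Then on $D^{\hat\otimes3}$ we have
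$$\mu\hat\otimes\mu^{-1}\hat\otimes\mathrm{id}=\operatorname{Ad}e^{\xi'}\circ\operatorname{Ad}e^{-\xi},$$
with $\xi$ and $\xi'$ invariant and skew-adjoint.

*Proof.* Permutations of the three factors, with the usual signs, are equivariant automorphisms of the full matrix algebra $D^{\hat\otimes3}$. Two distinct transpositions are implemented by self-adjoint unitaries $S,S'$. These are unique up to sign, so $\Gamma$ fixes them up to sign.

The element $(SS')^3$ is a scalar, and conjugation by $S$ inverts it, so it is $\pm1$. Hence $Z=(SS')^2$ is invariant, satisfies $Z^3=1$, and implements a three-cycle. Replacing $Z$ by $Z^*$ if necessary, this cycle sends the first factor to the second.

The element
$$\xi=\tfrac{2\pi}{3\sqrt3}(Z-Z^*)$$
is invariant and skew-adjoint, and $e^\xi=Z$. Put $\mu_1=\mu\hat\otimes\mathrm{id}\hat\otimes\mathrm{id}$. The automorphism in question is $\mu_1\circ\operatorname{Ad}Z\circ\mu_1^{-1}\circ\operatorname{Ad}Z^*$. So take $\xi'=\mu_1(\xi)$. ∎

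**Lemma 5.2.** On a recurrent chain, every block automorphism is a symmetric circuit.

*Proof.* Let the blocks have length at most $m$. Number them consecutively and sort them by their number modulo $mh$. It suffices to treat an automorphism $\gamma$ that acts only on the blocks of one residue class.

Partition $\mathbb Z$ into intervals $J_s$, $s\in\mathbb Z$, where $J_s$ begins with the $s$-th block of that class. The lengths of the $J_s$ lie between $mh$ and $m^2h$. By recurrence, there is a set $X_s\subset J_s$ that contains the block and has exactly $m$ sites of each type. Identify each $\mathcal A_{X_s}$ with a fixed $D$ of class $a^m$. Then $\gamma$ acts as some $\gamma_s$ on the $s$-th copy of $D$, and trivially on the other sites.

Put $\mu_0=\mathrm{id}$ and define $\mu_s$ recursively, in both directions, by
$$\gamma_s=\mu_s\mu_{s-1}^{-1}\quad(s\text{ even}),\qquad\gamma_s=\mu_{s-1}^{-1}\mu_s\quad(s\text{ odd}).$$
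Let $\sigma_s$ act as $\mu_s$ on copy $s$ and as $\mu_s^{-1}$ on copy $s+1$. Then
$$\gamma=\Big(\prod_{s\text{ even}}\sigma_s\Big)\circ\Big(\prod_{s\text{ odd}}\sigma_s\Big).$$
By Lemma 5.1, $\sigma_s$ is a product of two gates with invariant generators, supported in $J_s\cup J_{s+1}\cup J_{s+2}$. Sorting $s$ modulo 4 writes $\gamma$ as a product of eight symmetric layers. ∎

### 5.3 Proof of Theorem 2

Let $\mathcal A$ be recurrent.

*Surjectivity.* The unit group is generated by the divisors of powers of $a$. Suppose $[P][Q]=a^k$. Partition $\mathbb Z$ into intervals $J_s$ of length $kh$. Choose $X_s\subset J_s$ with $\mathcal A_{X_s}=P_s\hat\otimes Q_s$, where $P_s\cong P$ and $Q_s\cong Q$.

Let $\beta$ send each $P_s$ to $P_{s+1}$ and fix the remaining tensor factors. This is a QCA. For $n=\min J_s$, the algebra $\beta(M_{\ge n})$ lies in $M_{\ge n}$ with relative supercommutant $P_s$. So $\operatorname{ind}\beta=[P]$.

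*Injectivity.* Let $\beta$ be a QCA of range $r$ and index 1. By (4), for each $n$ there is a $k$ such that, in $\mathcal S$,
$$[R_n^\beta]\,a^k=[\mathcal A_{[n,n+r)}]\,a^k,\qquad[L_n^\beta]\,a^k=[\mathcal A_{[n-r,n)}]\,a^k.\tag{5}$$

We claim that one $k$ works for all $n$. The algebras $\mathcal A_{[n-r,n+r)}$ fall into finitely many isomorphism classes. In each of them, the unit balls of the invariant \*-subalgebras form a totally bounded set in the Hausdorff metric. By Lemma 3.1, two such subalgebras at distance at most $1/100$ are equivariantly isomorphic. So only finitely many classes occur in (5), which proves the claim.

Put $r'=r+kh$. The class of any interval of length $kh$ is divisible by $a^k$. So (5) gives
$$R_n^\beta\hat\otimes\mathcal A_{[n+r,n+r')}\cong\mathcal A_{[n,n+r')},\qquad\mathcal A_{[n-r',n-r)}\hat\otimes L_n^\beta\cong\mathcal A_{[n-r',n)} .$$
The left-hand sides are the algebras $R_n^\beta$ and $L_n^\beta$ formed with $r'$ in place of $r$. The tensor product of the two isomorphisms is an equivariant automorphism of $\mathcal A_{[n-r',n+r')}$.

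Let $\Lambda$ be the product of these automorphisms over $n\in2r'\mathbb Z$. By Lemma 4.2(ii) with $\beta'=\mathrm{id}$, the composition $\Lambda\beta$ is a block automorphism. So $\beta$ is a product of two block automorphisms. By Lemma 5.2, it is a symmetric circuit.

*Tails.* Given two automorphisms with equal index, join each to a QCA by Theorem 1(a). The two QCAs differ by a symmetric circuit, so they are joined by a path of bounded range. ∎

**Remark (strong equivalence).** On a homogeneous chain, blocking sites or adding ancillas of the same type replaces $a$ by a power. This does not change $\mathcal S[a^{-1}]$ or the index.

The setting of [GSSC] also requires paths to be translation invariant after blocking. If $\beta$ is periodic, every choice above can be made periodically. Only the $\mu_s$ in Lemma 5.2 need care. There we may take all $\gamma_s$ equal to one automorphism $\gamma_0$ of $D$. Every component of a compact Lie group contains an element of finite order, so after one symmetric layer we may assume that $\gamma_0$ has finite order. Then $\mu_s=\gamma_0^s$ is periodic. Thus $\operatorname{ind}$ is a complete invariant for strong equivalence.

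### 5.4 Proof of Theorem 3

For QCAs, Lemma 2.1 gives $R_n^{\beta\hat\otimes\beta'}=R_n^\beta\hat\otimes R_n^{\beta'}$. So by (4) the index is multiplicative under stacking. Stacks of paths are paths, so this extends to quasi-local automorphisms. In particular $\operatorname{Ind}$ is a stable invariant.

For $x,y\in\mathcal S$, the class $a=x^2y^2$ is that of a full matrix algebra, and $x/y$ defines a unit of $\mathcal S[a^{-1}]$. So $\operatorname{Ind}$ is onto, by Theorem 2.

Suppose $\operatorname{Ind}\alpha=\operatorname{Ind}\alpha'$. Let $b$ be the product of all types occurring in either chain. Stack each site with one site of every other type. Both automorphisms then act on the homogeneous chain of type $b$, with indices $x/b^i$ and $y/b^j$, say.

Equality in $K(G)$ means that $xb^jc=yb^ic$ for some $c\in\mathcal S$. Stack both with the identity on the homogeneous chain of type $c^2$. The indices now agree in $\mathcal S[(bc^2)^{-1}]$, and Theorem 2 supplies the path. Lemma 3.3 controls the tails under stacking. ∎

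## 6. Proof of Theorem 4

Now $G$ is a compact Lie group and the symmetry is unitary. The group $H^2(G,U(1))$ is Borel cohomology, and it is finite [M]. Each of its classes comes from a finite-dimensional projective representation, by the Peter–Weyl theorem for the corresponding central extension.

### The Brauer–Wall class

Let $B$ be a $G$-factor that is a full matrix algebra, with grading operator $\Theta$. The action is implemented by a projective representation $v$, with class $\nu\in H^2(G,U(1))$. We have $v(g)\Theta=(-1)^{\zeta(g)}\Theta v(g)$ for a continuous homomorphism $\zeta:G\to\mathbb Z_2$. Put $\operatorname{bw}(B)=(0,\zeta,\nu)$.

For any other $G$-factor, put $\operatorname{bw}(B)=(1,\zeta,\nu)$, where $\zeta$ and $\nu$ are those of $B\hat\otimes\mathrm{Cl}_1$ and $G$ acts trivially on $\mathrm{Cl}_1$.

As in [B], represent a product of two full matrix algebras by $b_1\hat\otimes b_2\mapsto b_1\Theta_1^{|b_2|}\otimes b_2$. The grading operator is $\Theta_1\otimes\Theta_2$, and the action is implemented by $v_1(g)\otimes v_2(g)\Theta_2^{\zeta_1(g)}$. Also, $\mathrm{Cl}_1\hat\otimes\mathrm{Cl}_1$ has trivial $\zeta$ and $\nu$. So $\operatorname{bw}$ is a homomorphism for the group law
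$$(\kappa_1,\zeta_1,\nu_1)(\kappa_2,\zeta_2,\nu_2)=\big(\kappa_1+\kappa_2,\ \zeta_1+\zeta_2,\ \nu_1\nu_2\,[(-1)^{\zeta_1(g)\zeta_2(h)}]\big).$$
This defines $BW(G)$. The homomorphism is onto: use $\mathrm{Cl}_1$, trivially graded projective representations, and $v(g)=\sigma_x^{\zeta(g)}$ with $\Theta=\sigma_z$.

Three facts follow directly from this description.

- $\operatorname{bw}(B)$ is trivial exactly when $B\cong\operatorname{End}W$ for a representation $W$ of $\Gamma$.
- $\operatorname{End}W\,\hat\otimes\,\operatorname{End}W'\cong\operatorname{End}(W\otimes W')$.
- $\operatorname{End}W\cong\operatorname{End}W'$ exactly when $\chi_W=\lambda\chi_{W'}$ for some $\lambda\in\hat\Gamma$.

### Part (a)

Since $BW(G)$ is finite, every element of $\mathcal S$ has a power of the form $[\operatorname{End}W]$. So the kernel of $\operatorname{bw}$ on $K(G)$ consists of the quotients $[\operatorname{End}W]/[\operatorname{End}W']$. Such a quotient is trivial exactly when
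$$\chi_W\chi_Y=\lambda\chi_{W'}\chi_Y$$
for some nonzero representation $Y$ and some $\lambda\in\hat\Gamma$.

This equation implies $\chi_W=\lambda\chi_{W'}$ on $T$, because the representation ring of $T$ is a domain. Conversely, equality on $T$ implies equality on the identity component $G^0$. Then the equation holds with $Y$ the regular representation of $\Gamma/G^0$.

So the kernel is the group of functions $(\chi_W/\chi_{W'})|_T$, modulo $\hat G$. These functions lie in $\mathcal P(G)$. It remains to show that they exhaust it.

Take an element of $\mathcal P(G)$. Multiply its numerator and denominator by the other translates of the denominator under the finite group $N_G(T)/T$. Both become invariant. So it suffices to treat an invariant character $p=\sum_\mu p_\mu e^\mu$ of $T$.

Let $\chi_\omega$ denote the irreducible character of $G^0$ with highest weight $\omega$. If $\omega$ is so dominant that all the weights $\omega+\mu$ are dominant, the Weyl character formula gives
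$$p\chi_\omega=\sum_\mu p_\mu\chi_{\omega+\mu}.$$
Let $q$ be the product of the $N_G(T)/T$-translates of $\chi_\omega$. Then $q$ and $pq$ are characters of $G^0$. They are $G$-invariant, since $N_G(T)$ meets every component of $G$. Inducing to $G$ multiplies each of them, on $G^0$, by $[G:G^0]$. So $p=pq/q$ has the required form. ∎

For finite $G$ we have $\mathcal P(G)=\mathbb Q_{>0}$. The number $\sqrt{\dim B}$ determines $\kappa$. So the exact sequence shows that $[B]\mapsto(\sqrt{\dim B},\zeta,\nu)$ identifies $K(G)$ with the group (1). By (4), this identifies $\operatorname{Ind}$ with Bols's index. The extra operations he allows, blocking and stacking with block automorphisms, do not change $\operatorname{Ind}$. Thus his classification is a special case of Theorem 3.

### Part (b)

Write $a^k=[\operatorname{End}V]$. For $u\in U(\chi)$ with $u\chi^j=\chi_W$, send $u$ to $[\operatorname{End}W]/a^{kj}$. This is a well-defined homomorphism into the kernel of $\operatorname{bw}$ on $\mathcal S[a^{-1}]^\times$. The image of $u$ is trivial exactly when $u\chi^i=\lambda\chi^i$ for some $i$ and some $\lambda\in\hat\Gamma$. This says that $u\in\hat\Gamma$.

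Conversely, take a unit with trivial $\operatorname{bw}$. It has the form $[\operatorname{End}W]/a^{kj}$, and its inverse has the form $[\operatorname{End}W']/a^{kj}$, for a common $j$. After twisting $W'$ by an element of $\hat\Gamma$, we have $\chi_W\chi_{W'}=\chi^{2j}$ on $\{\chi\neq0\}$. Put $u=\chi_W/\chi^j$ on this set. The functions $u^{\pm1}\chi^{j+1}$, extended by zero, are the characters $\chi_W\chi$ and $\chi_{W'}\chi$. So $u\in U(\chi)$, and it maps to the given unit. Theorem 2 now gives the exact sequence.

The representation ring $R(\Gamma)$ is a finitely generated ring [Se]. Its localization $R(\Gamma)[\chi^{-1}]$ is a ring of functions on $\{\chi\ne0\}$, so it is reduced. It therefore embeds in a finite product of finitely generated domains. The unit group of a finitely generated domain is finitely generated [Sa]. Since $U(\chi)\subset R(\Gamma)[\chi^{-1}]^\times$ and $BW(G)$ is finite, $\pi_0(\mathcal A)$ is finitely generated. ∎

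### Part (c)

The kernel $\Gamma_1$ of $\Gamma\to F$ consists exactly of the elements that act on $V$ by scalars. After replacing $V$ by a tensor power, $\Gamma_1$ acts trivially. Then $|\chi(g)|<\chi(1)$ for every $g\neq1$ in $F$.

If $W\otimes W'$ is a tensor power of $V$, then $\Gamma_1$ acts on $W$ by scalars. This defines a homomorphism from $U(\chi)$ to the finite group $\operatorname{Hom}(\Gamma_1,U(1))$. Its kernel is the group $U_F(\chi)$, defined like $U(\chi)$ with $F$ in place of $\Gamma$. So $\pi_0(\mathcal A)$ has the same rank as $U_F(\chi)$.

Put $\mathcal O=R(F)[\chi^{-1}]$, and let $u\in\mathcal O$ satisfy $u(1)>0$. For large $j$ we have $u\chi^j\in R(F)$. The multiplicity of an irreducible character $\psi$ in it is
$$|F|^{-1}\chi(1)^j\big(u(1)\psi(1)+o(1)\big),$$
which is positive for large $j$. Hence $\mathcal O^\times=\{\pm1\}\times U_F(\chi)$.

Evaluation at the chosen elements $g$ embeds $R(F)$ in the product of the rings of integers of the fields $\mathbb Q_g$. Indeed, the character values at the other generators of $\langle g\rangle$ are Galois conjugates of those at $g$. The degree of $\mathbb Q_g$ is the number of conjugacy classes containing a generator of $\langle g\rangle$. So the additive ranks agree, and the embedding has finite index.

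Localizing, $\mathcal O$ has finite index in the product $\mathcal O'$, over those $g$ with $\chi(g)\ne0$, of the rings of integers with $\chi(g)$ inverted. Choose $m\geq1$ with $m\mathcal O'\subset\mathcal O$. The ring $\mathcal O'/m\mathcal O'$ is finite, and every unit of $\mathcal O'$ congruent to $1$ modulo $m$ is a unit of $\mathcal O$. So $\mathcal O^\times$ has finite index in $\mathcal O'^\times$. By Dirichlet's $S$-unit theorem, the factor indexed by $g$ contributes rank $s_g-1$. ∎

### Part (d)

Put $d=2s+1$. A divisor of a power of $a=[\operatorname{End}V_d]$ is trivially graded. So it is $\operatorname{End}W$ for a unique representation $W$ of $SU(2)$, and $W\otimes W'\cong V_d^{\otimes j}$ for some $W'$ and $j$.

In particular $-1\in SU(2)$ acts on $W$ as a scalar. So the eigenvalues $m$ of $S^z$ on $W$ differ by integers, and
$$p_W(t)=\sum_m t^{\,m-m_{\min}}$$
is a polynomial, where the sum counts multiplicities. It determines $W$ and is multiplicative under tensor products.

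It also divides $(1+t+\dots+t^{d-1})^j$ in $\mathbb Z[t]$. So $W\mapsto p_W$ embeds $\mathcal S[a^{-1}]^\times$ in the free abelian group generated by the cyclotomic polynomials $\Phi_k$ with $1<k\mid d$.

For each such $k$, the Clebsch–Gordan rule gives
$$V_k\otimes\bigoplus_{i=1}^{d/k}V_{(2i-1)k}\;\cong\;V_1\oplus V_3\oplus\dots\oplus V_{2d-1}\;\cong\;V_d\otimes V_d .$$
So $[\operatorname{End}V_k]$ is a unit. Its polynomial is $\prod_{1<m\mid k}\Phi_m$. These polynomials are related to the $\Phi_k$ by a unitriangular change of basis, so they form a basis of that free abelian group. ∎

The same cyclotomic group appears for $U(1)$ symmetry in [ZL]. Part (d) shows that each of its elements is realized with full rotation symmetry. For example, on the spin-$\tfrac32$ chain there is a rotation-invariant QCA whose index is that of a spin-$\tfrac12$ shift.
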